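\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\title{Complemented subspaces and the isomorphic type of Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We identify the complemented subspaces of the Hardy spaces $\mathcal H^p$ of Dirichlet series for $1\le p\le\infty$. For $1<p<\infty$ they are, up to isomorphism, exactly the subspaces of $L^p$ with the approximation property. For $1\le p<\infty$, the space $\mathcal H^p$ is the unique complementably universal subspace of $L^p$ with an unconditional finite-dimensional decomposition. This strengthens the theorem of Ma, Lu and Zu that $\mathcal H^p$ lacks local unconditional structure for $p\ne2$. The space $\mathcal H^\infty$ is isomorphic to the $\ell^\infty$-sum of a dense sequence of finite-dimensional spaces, and so it fails the approximation property.
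\end{abstract}

\section{Introduction}

Writing $z_j=p_j^{-s}$, where $p_j$ is the $j$th prime, turns a Dirichlet series $\sum a_nn^{-s}$ into a power series in infinitely many variables. This idea of Bohr underlies the Hardy spaces $\mathcal H^p$ of Dirichlet series, studied by Hedenmalm, Lindqvist and Seip \cite{HLS} for $p=2,\infty$ and by Bayart \cite{Bayart} for general $p$. It identifies $\mathcal H^p$ isometrically with $H^p(\T^\infty)$; see \cite{DGMS}.

For $1<p<\infty$ the monomials $n^{-s}$ are a Schauder basis of $\mathcal H^p$. Aleman, Olsen and Saksman \cite{AOS}, and later Saksman and Seip \cite{SS}, asked about unconditional bases and about bases of $\mathcal H^1$. Ma, Lu and Zu \cite{MLZ} recently settled these questions. They constructed a basis of $\mathcal H^1$, and proved for $1\le p<\infty$ that $\mathcal H^p$ has local unconditional structure in the sense of Gordon and Lewis \cite{GL} only when $p=2$. To do so they embedded every translation invariant subspace of $L^p(G)$, with $G$ a finite abelian group, as a well complemented subspace of $\mathcal H^p$. They then found particular such subspaces with large unconditional constants.

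This raises the question of which Banach spaces occur as complemented subspaces of $\mathcal H^p$. For $1<p<\infty$ such a space must embed in $L^p$ and have the approximation property. Our first result shows that there is no other restriction. We abbreviate finite-dimensional decomposition to FDD.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$. Every subspace of $L^p$ with an unconditional FDD is isomorphic to a complemented subspace of $\mathcal H^p$. Moreover, the following hold up to isomorphism.
\begin{enumerate}
\item[\textup{(i)}] If $1<p<\infty$, the complemented subspaces of $\mathcal H^p$ are exactly the subspaces of $L^p$ with the approximation property.
\item[\textup{(ii)}] The complemented subspaces of $\mathcal H^1$ are exactly the complemented subspaces of those subspaces of $L^1$ which have an unconditional FDD.
\item[\textup{(iii)}] Among subspaces of $L^p$ with an unconditional FDD, $\mathcal H^p$ is the only one that contains a complemented copy of each of them.
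\end{enumerate}
\end{theorem}

For $p\ne2$, some subspaces of $L^p$ with an unconditional FDD lack local unconditional structure; see \cite{Bor} for $p<2$ and \cite{FKP} for $p>2$. Since that structure passes to complemented subspaces, Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{MLZ}. It also shows, for example, that $L^q$ is complemented in $\mathcal H^p$ whenever $1\le p<q\le2$.

Complementably universal spaces go back to Pe{\l}czy\'nski \cite{Pel69} and Kadec \cite{Kadec}, who built them abstractly. They need not exist within a given class: Johnson and Szankowski \cite{JS} showed that no subspace of $c_0$ is complementably universal for the subspaces of $c_0$ with the bounded approximation property. At $p=\infty$ the relevant space is one introduced by Johnson \cite{Johnson}. Let $(G_n)$ be finite-dimensional spaces such that every finite-dimensional space is a Banach--Mazur limit of a subsequence.

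\begin{theorem}\label{thm:infty}
The space $\mathcal H^\infty$ is isomorphic to $(\bigoplus_nG_n)_\infty$. Its complemented subspaces are, up to isomorphism, exactly the complemented subspaces of duals of separable Banach spaces. In particular, $\mathcal H^\infty$ fails the approximation property.
\end{theorem}

\begin{corollary}\label{cor:uap}
For $1\le p\le\infty$, the space $\mathcal H^p$ has the uniform approximation property if and only if $p=2$. The dual of $\mathcal H^1$ fails the approximation property.
\end{corollary}

We do not treat $0<p<1$, and Theorem~\ref{thm:infty} says nothing about $H^\infty$ in finitely many variables.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:finite} contains the finite-dimensional constructions, including an almost isometric local form of both theorems (Theorem~\ref{thm:local}). There we use the product kernels and the cube lemma of \cite{MLZ}; quadratic Gauss sums also appear in \cite{MLZ}, for a different purpose. Sections~\ref{sec:main} and~\ref{sec:infty} prove the results above.

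\section{Preliminaries}\label{sec:pre}

\subsection{Hardy spaces and complemented subspaces}

Scalars are complex, $p'$ is the conjugate exponent, finite sets carry the uniform probability, and tori carry Haar measure. For a torus $X$ and a Hilbert space $K$, the space $H^p(X;K)$ consists of the functions in $L^p(X;K)$ whose frequencies have only nonnegative entries. We identify $\mathcal H^p$ with $H^p(\T^\infty)$ and denote Hilbert norms by $|\cdot|$.

Write $Y\prec Z$ if there are bounded operators $J:Y\to Z$ and $R:Z\to Y$ with $RJ=I$. If $\|J\|\|R\|\le C$, we say that $Y$ is \emph{$C$-complemented} in $Z$. We use Pe{\l}czy\'nski's decomposition method \cite{Pel60} in the form
\begin{equation}\label{eq:pel}
 Y\prec Z\prec Y\ \text{ and }\ \ell^p(Y)\prec Y\quad\Longrightarrow\quad Y\simeq Z\qquad(1\le p\le\infty).
\end{equation}
Here $\ell^p(Y)\prec Y$ already forces $Y\simeq\ell^p(Y)$, so this is the usual statement.

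\subsection{Fourier analysis on finite groups and probabilistic estimates}

For a finite abelian group $G$ and $A\subset\widehat G$, let $L^p_A(G)$ be the span of $A$ in $L^p(G)$. For an odd prime $\ell$ and a primitive $\ell$th root of unity $\zeta$, put
\[
 \gamma_t(y)=\ell^{-1/2}\sum_{\beta\in\F_\ell}\zeta^{t\beta^2+\beta y}\qquad(t,y\in\F_\ell).
\]
By the evaluation of quadratic Gauss sums,
\begin{equation}\label{eq:gauss}
 \gamma_0=\ell^{1/2}1_{\{0\}},\qquad |\gamma_t|\equiv1\quad(t\ne0).
\end{equation}

We also need Stein's inequality \cite[Ch.~IV]{Stein}, \cite[\S3.2]{HNVW}. If $\E_n$ are conditional expectations onto increasing $\sigma$-algebras and $1<q,s<\infty$, then
\begin{equation}\label{eq:stein}
 \Big\|\Big(\sum_n|\E_nh_n|^s\Big)^{1/s}\Big\|_q\le C_{q,s}\Big\|\Big(\sum_n|h_n|^s\Big)^{1/s}\Big\|_q .
\end{equation}

\subsection{Pairs of operators over a finite set}

Let $\Omega$ be a finite set, $X$ a probability space, $\pi:X\to\Omega$ a measure preserving map, and $K$ a finite-dimensional Hilbert space. For measurable $v:X\to K$ with $|v|\le1$, define the contractions
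\[
 \begin{aligned}
 &U_v:L^p(\Omega)\to L^p(X;K),&& U_vf=(f\circ\pi)\,v,\\
 &U_v^*:L^p(X;K)\to L^p(\Omega),&& U_v^*F=\E\big(\langle F,v\rangle\mid\pi\big).
 \end{aligned}
\]

\begin{definition}
A \emph{$\delta$-pair over $\pi$} consists of operators $j:L^p(\Omega)\to L^p(X;K)$ and $r:L^p(X;K)\to L^p(\Omega)$ such that, for some $v$ as above,
\[
 rj=I,\qquad \|j-U_v\|\le\delta,\qquad\|r-U_v^*\|\le\delta .
\]
It is \emph{scalar} if $K=\mathbb C$. It \emph{carries} a subspace $E\subset L^p(\Omega)$ \emph{into} a subspace $M\subset L^p(X;K)$ if $j(E)\subset M$ and $r(M)\subset E$.
\end{definition}

A scalar $\delta_1$-pair over $\pi_1:X_1\to\Omega$, with $X_1$ finite, and a $\delta_2$-pair over $\pi_2:X_2\to X_1$ compose to a $(\delta_1+\delta_2+\delta_1\delta_2)$-pair over $\pi_1\pi_2$, with $v=(v_1\circ\pi_2)v_2$.

Let $p<\infty$, and let $T$ be an operator from $L^p(\Omega)$ to $L^p(X;K)$ or in the reverse direction. It is a sum of $|\Omega|$ rank-one operators of norm at most $\|T\|$, one for each point of $\Omega$. Hence, for any probability space $S$ and Hilbert space $K'$,
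\begin{equation}\label{eq:tensor}
 \|T\otimes I\|\le|\Omega|\,\|T\|
\end{equation}
as an operator between $L^p(\Omega\times S;K')$ and $L^p(X\times S;K\otimes K')$.

Below, $E^\perp$ is the orthogonal complement of $E$ in $L^2(\Omega)$.

\begin{lemma}\label{lem:correct}
Given $\Omega$ and $\delta>0$, there is $\eta>0$ with the following property. Suppose that $\int|v|^2\ge1-\eta$ and
\begin{enumerate}
\item[\textup{(a)}] $\operatorname{dist}(U_vf,M)\le\eta\|f\|_p$ for $f\in E$;
\item[\textup{(b)}] $\big|\int\langle F,U_vg\rangle\big|\le\eta\|F\|_p\|g\|_{p'}$ for $F\in M$ and $g\in E^\perp$.
\end{enumerate}
Then some $\delta$-pair over $\pi$ carries $E$ into $M$.
\end{lemma}

\begin{proof}
Implied constants depend only on $\Omega$. Take orthonormal bases $(f_k)$ of $E$ and $(g_k)$ of $E^\perp$. Let $jf_k\in M$ be within $O(\eta)$ of $U_vf_k$, and put $jg_k=U_vg_k$. Extend the functional $F\mapsto\int\langle F,U_vg_k\rangle$ from $M$ to a functional $\lambda_k$ on $L^p(X;K)$ of norm $O(\eta)$. Then $r'F=U_v^*F-\sum_k\lambda_k(F)g_k$ maps $M$ into $E$.

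The operator $U_v^*U_v$ is multiplication by $\E(|v|^2\mid\pi)=1-O(\eta)$. Thus $r'j=I+O(\eta)$, and $r'j$ preserves $E$. Take $r=(r'j)^{-1}r'$.
\end{proof}

\section{Finite-dimensional embeddings}\label{sec:finite}

\subsection{Complemented embeddings of arbitrary subspaces into $L^p_A(G)$}

\begin{proposition}\label{prop:group}
Let $1\le p\le\infty$, $p\ne2$, $E\subset L^p(\Omega)$ and $\delta>0$. There are a finite abelian group $G$, a set $A\subset\widehat G$, and a scalar $\delta$-pair carrying $E$ into $L^p_A(G)$.
\end{proposition}

\begin{proof}
If $(j,r)$ carries $E^\perp$ into $L^{p'}_A(G)$, then $(r^*,j^*)$ carries $E$ into $L^p_{\widehat G\setminus A}(G)$. So we may assume $1\le p<2$.

\smallskip\noindent\textbf{Step 1. Represent $E$ by characters restricted to a subset.}
Choose a basis $e_1,\dots,e_n$ of $E$ with $|e_k|\le2$. Each value $e_k(\omega)$ is a sum of two unimodular numbers. If $T$ is close to the identity and $(j,r)$ works for $T(E)$, then $(jT,T^{-1}r)$ works for $E$. We may therefore assume that each $e_k(\omega)$ is a sum of two $\ell$th roots of unity, where $\ell>2^n|\Omega|$ is an odd prime.

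Put $d=2n+1$ and $G_0=\F_\ell^d$. Let $A_0=\{z_1,z_1',\dots,z_n,z_n'\}$ be the characters given by the first $2n$ coordinates. For each $\omega\in\Omega$ choose values of these coordinates with $z_k+z_k'=e_k(\omega)$ for all $k$. Form the $2^n$ choices obtained by interchanging $z_k$ and $z_k'$ for $k$ in any subset of $\{1,\dots,n\}$. Use the last coordinate to make all $2^n|\Omega|$ resulting points distinct.

Call this set $S$, and let $\pi_0:S\to\Omega$ be the natural map. For $f=\sum c_ke_k$, the function $\tilde f=\sum c_k(z_k+z_k')$ equals $f\circ\pi_0$ on $S$. Both $z_k$ and $z_k'$ have mean $e_k(\omega)/2$ on $\pi_0^{-1}(\omega)$, so
\begin{equation}\label{eq:orth0}
 \sum_{x\in S}\chi(x)\overline{g(\pi_0x)}=0\qquad(\chi\in A_0,\ g\in E^\perp).
\end{equation}

\smallskip\noindent\textbf{Step 2. Concentrate the norm on $S$.}
Let $\mathcal I=\{1,\dots,m\}\times(G_0\setminus S)\times\F_\ell^d$. For $\iota=(k,x_0,a)\in\mathcal I$ put $t_\iota(x)=a\cdot(x-x_0)$. The number $h(x)$ of indices with $t_\iota(x)=0$ equals
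\[
 h_0:=m|G_0\setminus S|\,\ell^{d-1}\quad(x\in S),\qquad h_0+m(\ell^d-\ell^{d-1})\quad(x\notin S).
\]
On $G_1=G_0\times\F_\ell^{\mathcal I}$ define
\[
 \theta(x,y)=\ell^{-h_0/2}\prod_{\iota\in\mathcal I}\gamma_{t_\iota(x)}(y_\iota),\qquad
 \Gamma=\{(x,y):x\in S,\ \theta(x,y)\ne0\}.
\]
By \eqref{eq:gauss}, $|\theta(x,\cdot)|$ equals $\ell^{(h(x)-h_0)/2}$ on a set of measure $\ell^{-h(x)}$ and vanishes elsewhere. Hence $|\theta|=1$ on $\Gamma$, the map $\pi_1(x,y)=\pi_0(x)$ is uniformly distributed on $\Gamma$, and
\begin{equation}\label{eq:tail}
 \int_{\Gamma^c}|\theta|^p\le\mathbb P(\Gamma)\,|G_0|\,\ell^{-m(1-p/2)} .
\end{equation}

Each $t_\iota$ is affine. Expanding the product therefore gives
\[
 \theta(x,y)=\sum_{\beta\in\F_\ell^{\mathcal I}}c_\beta\,\psi_\beta(x)\,\zeta^{\beta\cdot y}
\]
with constants $c_\beta$ and characters $\psi_\beta$ of $G_0$. Let $A_1$ consist of the characters $\chi(x)\psi_\beta(x)\zeta^{\beta\cdot y}$ with $\chi\in A_0$ and $\beta$ arbitrary. Integrating such a character against $\bar\theta$ in $y$ gives $\bar c_\beta\chi(x)$. Together with \eqref{eq:orth0}, this shows that
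\begin{equation}\label{eq:orth1}
 \tilde f\theta\in L^p_{A_1}(G_1)\quad(f\in E),\qquad
 1_\Gamma\,\theta\,(g\circ\pi_1)\perp L^p_{A_1}(G_1)\quad(g\in E^\perp).
\end{equation}

\smallskip\noindent\textbf{Step 3. Fill the group with copies of $\Gamma$.}
Let $G=\Z_{|\Omega|}\times(G_1\times\{-1,1\})^M$, with coordinates $(\omega,w_1,\varepsilon_1,\dots,w_M,\varepsilon_M)$, where $\Z_{|\Omega|}$ is identified with $\Omega$. Let $\tau$ be the first $k$ with $w_k\in\Gamma$, and $\tau=\infty$ if there is none. If $\tau\le M$, put $\pi=\pi_1(w_\tau)$ and $v=\varepsilon_\tau\theta(w_\tau)$. Otherwise put $\pi=\omega$ and $v=0$. Then $\pi$ is measure preserving, and $\int|v|^2\to1$ as $M\to\infty$.

The functions $\varepsilon_k\,\Phi(w_1,\dots,w_{k-1})F(w_k)$, with $k\le M$, $\Phi$ arbitrary and $F\in L^p_{A_1}(G_1)$, span a space of the form $L^p_A(G)$. For every $g\in L^p(\Omega)$,
\[
 U_vg=\sum_{k\le M}\varepsilon_k1_{\{\tau\ge k\}}\big(1_\Gamma\theta\,(g\circ\pi_1)\big)(w_k).
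\]
By \eqref{eq:orth1}, this is orthogonal to $L^p_A(G)$ if $g\in E^\perp$. For $f\in E$, the function $F_f=\sum_k\varepsilon_k1_{\{\tau\ge k\}}(\tilde f\theta)(w_k)$ lies in $L^p_A(G)$. Average first over the signs, and use $p\le2$, the bound $\sum_k\mathbb P(\tau\ge k)\le1/\mathbb P(\Gamma)$, and \eqref{eq:tail}. This gives
\[
 \|F_f-U_vf\|_p^p\le\sum_{k\le M}\mathbb P(\tau\ge k)\int_{\Gamma^c}|\tilde f\theta|^p
 \le\|\tilde f\|_\infty^p\,|G_0|\,\ell^{-m(1-p/2)} .
\]
Choose $m$ large, then $M$ large, and apply Lemma~\ref{lem:correct}.
\end{proof}

\subsection{Complemented embeddings of $L^p_A(G)$ into Hardy spaces}

The next lemma is \cite[Lemma~3.1]{MLZ}, which rests on an observation of Jeroslow \cite{Jer}.

\begin{lemma}\label{lem:cube}
For $D\subset\{0,1\}^b$ there are an injective homomorphism $B:\Z^b\to\Z^N$ and $c\in\Z^N$ such that $D=\{\alpha\in\Z^b:B\alpha+c\ge0\}$.
\end{lemma}

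Indeed, one imposes $0\le\alpha_k\le1$ and, for each vertex $u\notin D$, the inequality $\sum_{u_k=0}\alpha_k+\sum_{u_k=1}(1-\alpha_k)\ge1$. The dual homomorphism $\rho:\T^N\to\T^b$, defined by $\rho(t)^\alpha=t^{B\alpha}$, is onto and hence measure preserving.

Fix a finite abelian group $G$ and $A\subset\widehat G$. Embed $G$ as a subgroup of some $\T^a$, and then diagonally in $\T^b$, where $b=a\nu$. Following \cite{MLZ}, put
\begin{equation}\label{eq:kernels}
 H_g(w)=2^{-b/2}\prod_{k=1}^b(1+\bar g_kw_k),\qquad S_\chi=|G|^{-1/2}\sum_{g\in G}\chi(g)H_g
\end{equation}
for $g\in G$ and $\chi\in\widehat G$. Expanding the product shows that $S_\chi$ contains only monomials $w^\alpha$ with $\alpha\in\{0,1\}^b$ and $w^\alpha|_G=\chi$. We apply Lemma~\ref{lem:cube} to
\[
 D=\{\alpha\in\{0,1\}^b:\ w^\alpha|_G\in A\}.
\]
Thus $t^cS_\chi(\rho(t))$ is an analytic polynomial if $\chi\in A$, and has no analytic frequency if $\chi\notin A$.

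The kernels $H_g$ concentrate on small sets, which is an obstacle to forming infinite products. The following proposition removes this concentration.

\begin{proposition}\label{prop:flat}
Let $1\le p<\infty$ and $\delta>0$. There are a finite-dimensional torus $X$, a finite-dimensional Hilbert space $K$, and a $\delta$-pair carrying $L^p_A(G)$ into $H^p(X;K)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Associate a group element with each point of the torus.}
We have $\|H_g\|_2=1$. For $g\ne g'$ the functions $|H_g|$ and $|H_{g'}|$ are not proportional. The strict Cauchy--Schwarz inequality and the product structure give $\int|H_gH_{g'}|\le\kappa^\nu$, with $\kappa<1$ independent of $\nu$.

Let $Z(w)$ be the element $g$ maximizing $|H_g(w)|$. It is unique almost everywhere, since $|H_g|^2-|H_{g'}|^2$ is a nonzero trigonometric polynomial. As $Z(gw)=gZ(w)$, it is uniformly distributed on $G$. Put
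\[
 u(w)=|G|^{-1/2}H_{Z(w)}(w),\qquad e=\sum_{\chi\in\widehat G}|S_\chi-\chi(Z)u|^2 .
\]
We have $S_\chi-\chi(Z)u=|G|^{-1/2}\sum_g\chi(g)H_g1_{\{Z\ne g\}}$ and $\int_{\{Z\ne g\}}|H_g|^2\le|G|\kappa^\nu$. Given $0<\eta<1$, we may thus fix $\nu$ so that $\int e<\eta$ and $1-\eta<\int|u|^2\le1$.

\smallskip\noindent\textbf{Step 2. Average independent copies.}
Let $(w^1,\dots,w^M)\in(\T^b)^M$ and $K=\ell^2_M$. The map $\pi=Z(w^1)\cdots Z(w^M)$ is uniformly distributed on $G$. Let $\sigma_k$ be the indicator of the event
\[
 \sum_{l<k}|u(w^l)|^2\le(1+\eta)M\quad\text{and}\quad\sum_{l<k}e(w^l)\le\eta M .
\]
With $\lambda=((1+2\eta)M)^{-1/2}$, define $K$-valued functions $v$ and $T_\chi$ by
\[
 v_k=\lambda\sigma_k\,u(w^k),\qquad
 (T_\chi)_k=\lambda\sigma_k\,S_\chi(w^k)\prod_{l\ne k}\chi(Z(w^l)).
\]
Take $M$ so large that $|u|^2+e\le\eta M$ everywhere. The $\sigma_k$ decrease in $k$, so summing up to the last $k$ with $\sigma_k=1$ gives the pointwise bounds
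\begin{equation}\label{eq:flat}
 |v|\le1,\qquad|T_\chi-U_v\chi|^2\le\lambda^2\sum_k\sigma_k\,e(w^k)\le2\eta .
\end{equation}
By the law of large numbers, we may also arrange that with probability at least $1-\eta$ all $\sigma_k$ equal $1$ and $\sum_k|u(w^k)|^2\ge(1-\eta)M$. Then $\int|v|^2\ge(1-\eta)^2/(1+2\eta)$.

\smallskip\noindent\textbf{Step 3. Pass to analytic frequencies.}
Let $X=(\T^N)^M$ and substitute $w^k=\rho(t^k)$. Multiply the $k$th components of $v$ and of every $T_\chi$ by the monomial
\[
 (t^k)^c\prod_{l\ne k}(t^l_1\cdots t^l_N)^L .
\]
This preserves \eqref{eq:flat}, $\int|v|^2$, and the distribution of $\pi$. The $k$th component of $T_\chi$ is now the product of three factors: $(t^k)^cS_\chi(\rho(t^k))$, a fixed bounded function of the other variables, and $\prod_{l\ne k}(t^l_1\cdots t^l_N)^L$.

If $\chi\notin A$, the first factor makes $T_\chi$ orthogonal to $H^p(X;K)$. If $\chi\in A$, approximate the second factor in $L^p$ by a trigonometric polynomial; this shows that $\operatorname{dist}(T_\chi,H^p(X;K))\to0$ as $L\to\infty$. By \eqref{eq:flat}, the hypotheses of Lemma~\ref{lem:correct} hold with errors at most $C(G)\sqrt\eta$ once $L$ is large.
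\end{proof}

\begin{corollary}\label{cor:two}
Let $1\le p<\infty$, $p\ne2$, $E_1,E_2\subset L^p(\Omega)$ and $\delta>0$. There are $X$, $K$ as above and two $\delta$-pairs over the same map $\pi:X\to\Omega$ that carry $E_1$ and $E_2$, respectively, into $H^p(X;K)$.
\end{corollary}

\begin{proof}
Let $E=\{f_1(\omega)+\varepsilon f_2(\omega):f_1\in E_1,\ f_2\in E_2\}\subset L^p(\Omega\times\{-1,1\})$. Propositions~\ref{prop:group} and~\ref{prop:flat} give a $\delta$-pair carrying $E$ into some $H^p(X;K)$. Compose it with the $0$-pairs $(U_v,U_v^*)$ over the projection $\Omega\times\{-1,1\}\to\Omega$, for $v=1$ and $v=\varepsilon$. These carry $E_1$ and $E_2$ into $E$.
\end{proof}

\begin{theorem}\label{thm:local}
For $1\le p\le\infty$ and $\epsilon>0$, every finite-dimensional subspace of $L^p$ is $(1+\epsilon)$-complemented in $\mathcal H^p$. For $p=\infty$ this applies to every finite-dimensional Banach space.
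\end{theorem}

\begin{proof}
The case $p=2$ is trivial. Otherwise the space embeds almost isometrically in some $L^p(\Omega)$, so Proposition~\ref{prop:group} reduces the claim to $L^p_A(G)$. For $p<\infty$, \cite[Theorem~3.2]{MLZ} shows that $L^p_A(G)$ is $(1+\epsilon)$-complemented in $\mathcal H^p$. We adapt that argument to $p=\infty$.

Put $h_g=2^{-b/2}H_g$. Then $h_g(g)=1$ and $|h_g|<1$ elsewhere. So for $g\ne g'$ we have $|h_gh_{g'}|\le\kappa^\nu$ everywhere, with $\kappa<1$ independent of $\nu$. At each point at most one $|h_g|$ exceeds $\kappa^{\nu/2}$. Hence $Sf=\sum_gf(g)h_g$ has norm at most $1+|G|\kappa^{\nu/2}$.

The operator $S$ maps $L^\infty_A(G)$ into $P_D=\operatorname{span}\{w^\alpha:\alpha\in D\}\subset L^\infty(\T^b)$. Restriction to $G$ is a contraction $Q:P_D\to L^\infty_A(G)$, and $\|QS-I\|\le|G|\kappa^\nu$. Thus $L^\infty_A(G)$ is $(1+\epsilon)$-complemented in $P_D$ for large $\nu$.

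Finally, $F\mapsto t^cF\circ\rho$ embeds $P_D$ isometrically in $H^\infty(\T^N)$. The contraction $F\mapsto\int_{\ker\rho}s^{-c}F(st)\,ds$ keeps exactly the frequencies in $c+B\Z^b$. By Lemma~\ref{lem:cube}, it projects $H^\infty(\T^N)$ onto the image of $P_D$. Integrating out the remaining variables projects $\mathcal H^\infty$ onto $H^\infty(\T^N)$.
\end{proof}

\subsection{Transferring a finite variable to the torus}

Corollary~\ref{cor:two} handles finitely many subspaces over one map $\pi$. We need infinitely many. The next lemma moves the variable in $\Omega$ to a new space and stores, in an independent variable, the linear relations that will be needed later. For a function $f$ and an operator $B$, we write $f\otimes B$ for the operator $g\mapsto f\otimes Bg$.

\begin{lemma}\label{lem:transfer}
Let $1\le p<\infty$, $p\ne2$, and let $\Omega$ and $\delta>0$ be given. There exist finite sets $\Sigma,\Omega'$, a measure preserving $\pi:\Sigma\to\Omega$, a subspace $\mathcal F\subset L^p(\Sigma)$, a linear space $\mathcal B$ of operators $L^p(\Omega)\to L^p(\Omega')$, and a scalar $\delta$-pair $(j,r)$ over $\Sigma\times\Omega'\to\Sigma\to\Omega$, such that
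\[
 j\in\mathcal F\otimes\mathcal B,\qquad r\circ(f\otimes B)\in\mathbb CI\quad(f\in\mathcal F,\ B\in\mathcal B).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Kernels that concentrate at prescribed pairs.}
Let $S$ be a finite set and $P\subset S\times S$. Put $G=\F_3^{P\times\{1,\dots,m\}}$, and let $\zeta$ be a primitive cube root of unity. For $\sigma,\tau\in S$ and $\beta\in G$, define
\[
 a_{\sigma,\beta}(y)=\zeta^{\beta\cdot y}\!\!\prod_{(\sigma_0,\tau_0,k):\,\sigma_0\ne\sigma}\!\!\zeta^{\beta_{\sigma_0,\tau_0,k}^2},\qquad
 b_{\tau,\beta}(y')=\zeta^{\beta\cdot y'}\!\!\prod_{(\sigma_0,\tau_0,k):\,\tau_0\ne\tau}\!\!\zeta^{\beta_{\sigma_0,\tau_0,k}^2},
\]
and $\phi_{\sigma,\tau}(y,y')=|G|^{-1/2}\sum_\beta a_{\sigma,\beta}(y)b_{\tau,\beta}(y')$. Orthogonality of characters gives
\begin{equation}\label{eq:biorth}
 \iint a_{\sigma,\beta}(y)\,b_{\tau,\beta'}(y')\,\overline{\phi_{\sigma,\tau}(y,y')}\,dy\,dy'=|G|^{-1/2}1_{\{\beta=\beta'\}} .
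\end{equation}
The function $\phi_{\sigma,\tau}$ is a product of factors $\gamma_t$ evaluated at the coordinates of $y+y'$. The factor indexed by $(\sigma_0,\tau_0,k)$ has $t=1_{\{\sigma\ne\sigma_0\}}+1_{\{\tau\ne\tau_0\}}$, which vanishes in $\F_3$ only for $(\sigma,\tau)=(\sigma_0,\tau_0)$. By \eqref{eq:gauss},
\begin{equation}\label{eq:peak}
 |\phi_{\sigma,\tau}|\equiv1\quad\text{if }(\sigma,\tau)\notin P,\qquad
 \|\phi_{\sigma,\tau}\|_q=3^{-m(1/q-1/2)}\quad\text{if }(\sigma,\tau)\in P .
\end{equation}
Identify $\Omega$ with $\Z_N$, and put $\chi_k(e)=\xi^{ke}$ for $k,e\in\Z_N$, where $\xi$ is a primitive $N$th root of unity.

\smallskip\noindent\textbf{Step 2. The case $p<2$.}
Take $S=\Z_N$ and $P=\{(s,t):s\ne t\}$. Let $\Sigma=\Z_N\times G$, $\pi(s,y)=s$ and $\Omega'=\Z_N\times G$. Let $\mathcal F$ and $\mathcal B$ be spanned by
\[
 f_\beta(s,y)=a_{s,\beta}(y),\qquad (B_\beta g)(e,y')=\sum_tg(t)\chi_t(e)b_{t,\beta}(y').
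\]
Put $j=|G|^{-1/2}\sum_\beta f_\beta\otimes B_\beta$, so that $jg=\sum_tg(t)\chi_t(e)\phi_{s,t}(y,y')$. The function $v=\chi_s(e)\phi_{s,s}(y,y')$ is unimodular, and $\|j-U_v\|\to0$ as $m\to\infty$ by \eqref{eq:peak}. Take $r=U_v^*$. Integrating in $e$ and using \eqref{eq:biorth} gives
\[
 r\circ(f_\beta\otimes B_{\beta'})=|G|^{-1/2}1_{\{\beta=\beta'\}}I,
\]
and hence $rj=I$.

\smallskip\noindent\textbf{Step 3. The case $p>2$.}
Take $S=\Z_N\times\{0,\dots,L\}$. Write $\sigma=(s,l)$ and $\tau=(t,l')$, and call an index \emph{exceptional} if its second entry is $0$. Let $P$ consist of the pairs of exceptional indices with $s+t\ne0$. Put $\Sigma=S\times G$, $\pi(\sigma,y)=s$ and $\Omega'=S\times\Z_N\times G$. Let $\mathcal F$ and $\mathcal B$ be spanned by the following, for $i\in\Z_N$ and $\beta\in G$:
\[
 \begin{aligned}
 f_{i,\beta}(\sigma,y)&=a_{\sigma,\beta}(y)\cdot
 \begin{cases}1_{\{s=i\}},&l\ne0,\\ \chi_s(i),&l=0,\end{cases}\\
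 (B_{i,\beta}g)(\tau,e,y')&=b_{\tau,\beta}(y')\cdot
 \begin{cases}g(i)\chi_i(e),&l'\ne0,\\ \chi_t(i)\sum_kg(k)\chi_k(e),&l'=0.\end{cases}
 \end{aligned}
\]
Put $j=|G|^{-1/2}\sum_{i,\beta}f_{i,\beta}\otimes B_{i,\beta}$. Let $v=\chi_s(e)\phi_{\sigma,\tau}(y,y')$ when neither index is exceptional, and $v=0$ otherwise.

When neither index is exceptional, $jg=U_vg$. On $P$ we have $jg=0$, because $\sum_i\chi_{s+t}(i)=0$. At all remaining pairs $|jg|\le N^2\|g\|_\infty$, by \eqref{eq:peak}. Hence $\|j-U_v\|\le C_NL^{-1/p}$, uniformly in $m$.

With $\lambda=(L/(L+1))^2$, formula \eqref{eq:biorth} gives
\[
 \lambda^{-1}U_v^*(f_{i,\beta}\otimes B_{i',\beta'}g)(k)=|G|^{-1/2}1_{\{\beta=\beta'\}}\,1_{\{i=i'=k\}}\,g(k).
\]
We remove the dependence of the coefficient on $k$ by a correction supported on $P$. Writing $F_{s,t}(y,e,y')$ for the restriction of $F$ to $\sigma=(s,0)$, $\tau=(t,0)$, define
\[
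 (r'F)(k)=\frac1{N^2}\sum_{s+t\ne0}\overline{\chi_{s+t}(k)}
 \iiint F_{s,t}\;\overline{\chi_k(e)\,\phi_{(s,0),(t,0)}(y,y')}\,dy\,de\,dy' .
\]
We have
\[
 N^{-2}\sum_{s+t\ne0}\chi_s(i-k)\chi_t(i'-k)=1_{\{i=i'=k\}}-N^{-1}1_{\{i=i'\}} .
\]
Therefore $r=\lambda^{-1}U_v^*-r'$ satisfies
\[
 r\circ(f_{i,\beta}\otimes B_{i',\beta'})=N^{-1}|G|^{-1/2}1_{\{\beta=\beta'\}}1_{\{i=i'\}}I,
\]
and so $rj=I$. By H\"older's inequality and \eqref{eq:peak}, $\|r'\|\le C_{N,L}3^{-m(1/p'-1/2)}$. Since $p'<2$, it suffices to choose $L$ large and then $m$ large.
\end{proof}

\begin{proposition}\label{prop:step}
Let $1\le p<\infty$, $p\ne2$, $E\subset L^p(\Omega)$ and $\delta>0$. There exist a finite-dimensional torus $X$, a measure preserving $\pi:X\to\Omega$, a finite-dimensional Hilbert space $K$, a finite set $\Omega'$, a linear space $\mathcal B$ of operators $L^p(\Omega)\to L^p(\Omega')$, and
\begin{enumerate}
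\item[\textup{(i)}] a $\delta$-pair $(j^0,r^0)$ over $\pi$ carrying $E$ into $H^p(X;K)$;
\item[\textup{(ii)}] a $\delta$-pair $(j,r)$ over $X\times\Omega'\to X\to\Omega$ such that $j\in H^p(X;K)\otimes\mathcal B$ and $r\circ(h\otimes B)\in\mathbb CI$ for all $h\in H^p(X;K)$, $B\in\mathcal B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:transfer} with $\delta/2$ to obtain $\pi_1:\Sigma\to\Omega$, $\Omega'$, $\mathcal F$, $\mathcal B$ and $(j_1,r_1)$. Corollary~\ref{cor:two} gives $\eta$-pairs $(j_2,r_2)$ and $(j_3,r_3)$ over a common map $\pi_2:X\to\Sigma$, carrying $\mathcal F$ and $\{f\circ\pi_1:f\in E\}$, respectively, into $H^p(X;K)$. Put $\pi=\pi_1\pi_2$ and
\[
 j^0f=j_3(f\circ\pi_1),\quad r^0F=\E(r_3F\mid\pi_1),\quad j=(j_2\otimes I)j_1,\quad r=r_1(r_2\otimes I).
\]
By \eqref{eq:tensor}, these are $\delta$-pairs if $\eta$ is small. The other assertions follow because $j_2(\mathcal F)\subset H^p(X;K)$ and $r\circ(h\otimes B)=r_1\circ(r_2h\otimes B)$ with $r_2h\in\mathcal F$.
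\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The theorem is trivial for $p=2$, so let $p\ne2$. We realize $L^p$ on $\Delta=\{-1,1\}^{\mathbb N}$, and regard $L^p(\Delta_n)$, where $\Delta_n=\{-1,1\}^n$, as the functions of the first $n$ coordinates.

\subsection{Square function sums of finite-dimensional spaces}

\begin{proposition}\label{prop:sum}
For arbitrary subspaces $E_n\subset L^p(\Delta_n)$, the space
\[
 Y=\{(f_n)\in L^p(\Delta;\ell^2):f_n\in E_n\text{ for all }n\}
\]
satisfies $Y\prec\mathcal H^p$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Transfer the coordinates one at a time.}
We construct finite sets $\Omega_k$ and subspaces $E_n^k\subset L^p(\Omega_k\times\Delta_{n-k})$ for $n\ge k$. Start with $\Omega_1=\{-1,1\}$ and $E_n^1=E_n$.

At stage $k$, apply Proposition~\ref{prop:step} to $E_k^k\subset L^p(\Omega_k)$ with $\delta_k=2^{-k-1}/|\Omega_k|$. Denote the resulting objects by $X_k,\pi_k,K_k,\Omega_k',\mathcal B_k,(j_k^0,r_k^0),(j_k,r_k)$. Put $\Omega_{k+1}=\Omega_k'\times\{-1,1\}$ and, for $n>k$,
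\[
 E_n^{k+1}=\operatorname{span}\{(B\otimes I)f:B\in\mathcal B_k,\ f\in E_n^k\}.
\]
This is a subspace of $L^p(\Omega_k'\times\Delta_{n-k})=L^p(\Omega_{k+1}\times\Delta_{n-k-1})$. Part (ii) of the proposition gives
\begin{equation}\label{eq:stage}
 \begin{aligned}
 (j_k\otimes I)E_n^k&\subset H^p(X_k;K_k)\otimes E_n^{k+1},\\
 (r_k\otimes I)\big(H^p(X_k;K_k)\otimes E_n^{k+1}\big)&\subset E_n^k .
 \end{aligned}
\end{equation}

Write $K^{(n)}=K_1\otimes\dots\otimes K_n$ and $M_n=H^p(X_1\times\dots\times X_n;K^{(n)})$. Define $J_n$ on $L^p(\Delta_n)$ by applying $j_1,\dots,j_{n-1},j_n^0$ successively, the $k$th operator acting in the variable $\Omega_k$. Define $R_n$ by applying $r_n^0,r_{n-1},\dots,r_1$ in the same way. Then $R_nJ_n=I$. Tensor products of analytic polynomials span a dense subspace of $M_n$. So \eqref{eq:stage} and part (i) of the proposition give
\[
 J_n(E_n)\subset M_n,\qquad R_n(M_n)\subset E_n .
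\]

\smallskip\noindent\textbf{Step 2. Estimate all the operators simultaneously.}
Fix $N$. Put $\mathcal L_0=L^p(\Delta_N;\ell^2_N)$ and, for $1\le k\le N$,
\[
 \mathcal L_k=L^p\Big(X_1\times\dots\times X_k\times\Omega_k'\times\Delta_{N-k};\ \bigoplus_{n\le N}K^{(\min(n,k))}\Big),
\]
where the direct sum is a Hilbert sum. Define $\mathbf j_k:\mathcal L_{k-1}\to\mathcal L_k$ and $\mathbf r_k:\mathcal L_k\to\mathcal L_{k-1}$ entry by entry. They exchange the variable $\Omega_k$ with $X_k\times\Omega_k'$, and act on the $n$th entry by the pair
\[
 (U_1,U_1^*)\quad\text{if }n<k,\qquad(j_k^0,r_k^0)\quad\text{if }n=k,\qquad(j_k,r_k)\quad\text{if }n>k .
\]
Here $U_1f=f\circ\pi_k$. The range of $j_k^0$ is regarded as constant in $\Omega_k'$, and $r_k^0$ is preceded by averaging over $\Omega_k'$.

All three are $\delta_k$-pairs over the \emph{same} map $X_k\times\Omega_k'\to\Omega_k$. Replace each of them by its model $(U_v,U_v^*)$. Then $\mathbf j_k$ becomes composition with a measure preserving map, followed by a pointwise contraction of the Hilbert sum. Likewise $\mathbf r_k$ becomes a pointwise contraction followed by a conditional expectation. Both have norm at most one. Applying \eqref{eq:tensor} once to the entry $n=k$ and once to all the entries $n>k$ together, we get
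\[
 \|\mathbf j_k\|,\ \|\mathbf r_k\|\le1+2|\Omega_k|\delta_k=1+2^{-k}.
\]

The operators $U_1$ and $U_1^*$ do not change functions that are constant in the variables being exchanged. Consequently, for $f_n\in E_n$ and $F_n\in M_n$,
\[
 \mathbf j_N\cdots\mathbf j_1(f_n)_{n\le N}=(J_nf_n)_{n\le N},\qquad
 \mathbf r_1\cdots\mathbf r_N(F_n)_{n\le N}=(R_nF_n)_{n\le N}.
\]
Identify $\prod_kX_k$ with $\T^\infty$, put $\mathcal K=\bigoplus_nK^{(n)}$, and let
\[
 Z=\{(F_n)\in H^p(\T^\infty;\mathcal K):F_n\in M_n\text{ for all }n\}.
\]
Finitely supported sequences are dense in $Y$ and in $Z$, and $\prod_k(1+2^{-k})<3$. Hence $(J_n):Y\to Z$ and $(R_n):Z\to Y$ are bounded, and $Y\prec Z$.

\smallskip\noindent\textbf{Step 3. Return to scalar functions.}
Let $\E_n$ integrate out $X_{n+1},X_{n+2},\dots$. For an analytic Hilbert-valued polynomial $F$, the function $|F|^{1/2}$ is subharmonic in each variable. Thus $|\E_nF|^{1/2}\le\E_n|F|^{1/2}$, as in \cite[Proposition~3.3]{MLZ}. Applying \eqref{eq:stein} with $q=2p$ and $s=4$ to $h_n=|F_n|^{1/2}$ gives
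\[
 \Big\|\Big(\sum_n|\E_nF_n|^2\Big)^{1/2}\Big\|_p\le C_{2p,4}^2\,\Big\|\Big(\sum_n|F_n|^2\Big)^{1/2}\Big\|_p .
\]
So $(F_n)\mapsto(\E_nF_n)$ is a bounded projection of $H^p(\T^\infty;\mathcal K)$ onto $Z$, also when $p=1$.

By Khintchine's inequality, $(F_k)\mapsto\sum_kz_k'F_k(z)$ maps $H^p(\T^\infty;\ell^2)$ isomorphically onto the part of $H^p(\T^\infty\times\T^\infty)$ that is homogeneous of degree one in $z'$. That part is the range of the contractive projection $F\mapsto\int_\T\bar\lambda F(z,\lambda z')\,d\lambda$. Therefore $Z\prec\mathcal H^p$.
\end{proof}

\subsection{Subspaces with the approximation property}

From now on $\E_n$ is the conditional expectation onto $L^p(\Delta_n)$. The next lemma is a variant of a theorem of Feder \cite{Feder} on unconditional expansions of the identity. We give the proof because the larger space must again embed in $L^p$.

\begin{lemma}\label{lem:ap}
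Let $1<p<\infty$, and let $W\subset L^p$ have the approximation property. Then $W\prec W'$ for some subspace $W'$ of $L^p$ with an unconditional FDD.
\end{lemma}

\begin{proof}
Since $W$ is separable and reflexive, there are finite-rank contractions $T_n$ on $W$ converging pointwise to the identity \cite[Theorem~1.e.15]{LT}. A compact operator $T:W\to L^p$ may be viewed, isometrically, as the continuous function $(x,g)\mapsto\int(Tx)g$ on the product of the weakly compact unit balls of $W$ and $L^{p'}$. By dominated convergence, $T_n-\E_n|_W\to0$ weakly in the space of compact operators.

Mazur's theorem gives integers $0=n_0<n_1<\cdots$ and convex combinations $S_k$ of $\{T_n:n_{k-1}<n\le n_k\}$ such that the corresponding combinations $Q_k$ of the $\E_n$ satisfy $\|S_k-Q_k|_W\|\le4^{-k}$. With $S_0=Q_0=0$, put
\[
 V_k=S_k-S_{k-1},\qquad D_k=Q_k-Q_{k-1},\qquad\Pi_k=\E_{n_k}-\E_{n_{k-2}},
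\]
omitting the last term of $\Pi_k$ for $k\le2$. Then $\Pi_kD_k=D_k$ and $\|V_k-D_k|_W\|\le5\cdot4^{-k}$.

Let $W'$ be the space of sequences $(g_k)$ with $g_k\in V_k(W)$ for which
\[
 \Big\|\Big(\sum_k|\Pi_kg_k|^2\Big)^{1/2}\Big\|_p+\Big(\sum_k2^{kp}\|g_k-\Pi_kg_k\|_p^p\Big)^{1/p}<\infty .
\]
It has an unconditional FDD. It embeds in $L^p(\ell^2)\oplus\ell^p(L^p)$, and hence in $L^p$.

Each $Q_k$ multiplies a given martingale difference by a number in $[0,1]$ that increases with $k$. So every finite sum $\sum\pm D_k$ is a martingale transform with coefficients in $[-1,1]$. By the inequalities of Burkholder and Khintchine, $x\mapsto(D_kx)$ is bounded into $L^p(\ell^2)$. The bound on $V_k-D_k$ now shows that $x\mapsto(V_kx)$ is bounded from $W$ to $W'$.

The $\Pi_k$ with even $k$ project onto disjoint blocks of martingale differences, and so do those with odd $k$. Hence $\|\sum\Pi_kg_k\|_p\le C_p\|(\sum|\Pi_kg_k|^2)^{1/2}\|_p$. H\"older's inequality controls $\sum\|g_k-\Pi_kg_k\|_p$ by the second term of the norm. Thus $(g_k)\mapsto\sum g_k$ is bounded from $W'$ to $W$, and it sends $(V_kx)$ to $x$.
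\end{proof}

\subsection{Conclusion of the proof}

Let $W\subset L^p$ have an unconditional FDD $(W_n)$. By Khintchine's inequality, $\|\sum w_n\|_p$ is equivalent to $\|(\sum|w_n|^2)^{1/2}\|_p$ for $w_n\in W_n$. Choose $k_1<k_2<\cdots$ such that $\|w-\E_{k_n}w\|_p\le2^{-n-1}\|w\|_p$ on $W_n$. Replacing each $w_n$ by $\E_{k_n}w_n$ changes the norm in $L^p(\ell^2)$ by at most half of its value. So $W$ is isomorphic to the space $Y$ of Proposition~\ref{prop:sum}, with $E_{k_n}=\E_{k_n}W_n$ and all other $E_k=\{0\}$. This proves $W\prec\mathcal H^p$.

For $1<p<\infty$, the space $\mathcal H^p$ is a subspace of $L^p$ with a basis, and the approximation property passes to complemented subspaces. Together with Lemma~\ref{lem:ap}, this proves (i). The space $\mathcal H^1$ has an unconditional FDD by \cite[\S5.1]{MLZ}, which gives (ii).

In both cases $\mathcal H^p\prec W$ for some $W\subset L^p$ with an unconditional FDD. The space $\ell^p(W)$ is of the same kind, so $\ell^p(\mathcal H^p)\prec\ell^p(W)\prec\mathcal H^p$. By \eqref{eq:pel}, $\mathcal H^p\simeq W$, so $\mathcal H^p$ itself has an unconditional FDD. If $U$ is another space with the universal property in (iii), then $\mathcal H^p\prec U\prec\mathcal H^p$, and \eqref{eq:pel} gives $U\simeq\mathcal H^p$. \qed

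\section{Proofs of Theorem~\ref{thm:infty} and Corollary~\ref{cor:uap}}\label{sec:infty}

We use an observation of Johnson \cite{Johnson}. If $W$ is the closure of an increasing union of finite-dimensional subspaces $W_m$, then
\begin{equation}\label{eq:johnson}
 W^*\prec\Big(\bigoplus_mW_m^*\Big)_\infty .
\end{equation}
The embedding is given by restriction, and its left inverse by the pointwise limit along a free ultrafilter.

\subsection{The space $\mathcal H^\infty$}

Take an interpolating sequence $(\lambda_n)$ in the unit disc. By P.~Beurling's theorem \cite[Ch.~VII, Theorem~2.1]{Garnett}, there are bounded analytic functions $h_n$ with $h_n(\lambda_k)=1_{\{n=k\}}$ and $\sup\sum_n|h_n|<\infty$. The map
\[
 (F_n)\longmapsto\sum_nh_n(t)F_n(z)
\]
is bounded from $\ell^\infty(\mathcal H^\infty)$ to $H^\infty(\T\times\T^\infty)$. It has the left inverse $F\mapsto(F(\lambda_n,\cdot))_n$, defined by Poisson integration in $t$. Thus $\ell^\infty(\mathcal H^\infty)\prec\mathcal H^\infty$.

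Put $C=(\bigoplus_nG_n)_\infty$. Theorem~\ref{thm:local} gives $C\prec\ell^\infty(\mathcal H^\infty)\prec\mathcal H^\infty$. By \eqref{eq:johnson} and the density of $(G_n)$, we have $W^*\prec C$ for every separable $W$. The space $\mathcal H^\infty$ is such a dual, being weak$^*$ closed in $L^\infty(\T^\infty)$. Now \eqref{eq:pel} gives $\mathcal H^\infty\simeq C$, and the description of the complemented subspaces follows.

Finally, let $W$ be a separable space without the approximation property \cite{Enflo}. Then $W^*$ fails that property too \cite[Theorem~1.e.7]{LT}, and $W^*\prec\mathcal H^\infty$. This proves Theorem~\ref{thm:infty}. \qed

\subsection{The uniform approximation property}

A space has this property if there are $\lambda$ and a function $k$ such that each finite-dimensional subspace $F$ is fixed pointwise by an operator of norm at most $\lambda$ and rank at most $k(\dim F)$. Hilbert spaces have it, and $\mathcal H^\infty$ does not by Theorem~\ref{thm:infty}.

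Let $1\le p<\infty$ with $p\ne2$. There is a subspace $W\subset\ell^p$ without the approximation property; see \cite[\S2.d]{LT} for $p>2$ and \cite{Sz} for $p<2$. Choose $W_m$ as in \eqref{eq:johnson}. Suppose that $\mathcal H^p$ has the uniform approximation property. By Theorem~\ref{thm:local}, every $W_m$ has it with constant $2\lambda$ and the same function $k$.

Fix $F=W_{m_0}$ and take the corresponding operators on $W_m$ for $m\ge m_0$. Their pointwise weak$^*$ limit along a free ultrafilter extends to an operator $W\to W^{**}$ that fixes $F$, has norm at most $2\lambda$, and has rank at most $k(\dim F)$. By local reflexivity there is a finite-rank operator on $W$ of norm at most $3\lambda$ fixing $F$. Since $m_0$ is arbitrary, $W$ has the bounded approximation property, a contradiction.

For $p=1$, Theorem~\ref{thm:main} gives $(\bigoplus_mW_m)_1\prec\mathcal H^1$. Taking duals and using \eqref{eq:johnson}, we obtain $W^*\prec(\mathcal H^1)^*$. Hence $(\mathcal H^1)^*$ fails the approximation property. This proves Corollary~\ref{cor:uap}. \qed

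\end{document}
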